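\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\silp}{\operatorname{silp}}
\newcommand{\spli}{\operatorname{spli}}
\newcommand{\sfli}{\operatorname{sfli}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\idim}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}

\title[Rings with finite silp on both sides]{Rings with finite \texorpdfstring{$\silp$}{silp} on both sides}
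\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen and Ding found a ring $R$ with $\silp(R)=1$ and $\spli(R)=\infty$. It is still unknown whether $\spli$ can be infinite when $\silp$ is finite on both sides, for instance over a commutative ring. We rule this out for every graded ring $R=R_0\oplus\dots\oplus R_\ell$ such that $R_0$ has finite weak dimension, with no hypothesis of coherence or cardinality. This class contains the counterexamples of Chen--Ding and of Shaul. We determine all values of
\[
\bigl(\silp(R),\ \spli(R),\ \silp(R^{\op}),\ \spli(R^{\op})\bigr)
\]
on it. The question for arbitrary rings remains open.
\end{abstract}
\maketitle

\section{Introduction}
Rings are associative and unital, and modules are right modules unless we say otherwise. We use the invariants
\begin{align*}
\silp(R)&=\sup\{\idim_R P: P\text{ projective}\},\\
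\spli(R)&=\sup\{\pd_R E: E\text{ injective}\},\\
\sfli(R)&=\sup\{\operatorname{fd}_R E: E\text{ injective}\}.
\end{align*}
Their values at $R^{\op}$ refer to left $R$-modules. We write $L^{(W)}$ for the direct sum of copies of $L$ indexed by a set $W$, and $L^+=\Hom_{\mathbb Z}(L,\mathbb Q/\mathbb Z)$.

Gedrich and Gruenberg \cite{GG} proved that $\silp(R)=\spli(R)$ when both are finite, and asked whether exactly one of them can be finite. Chen and Ding \cite{CD} answered this with an algebra built on a one-sided infinite ray. Shaul \cite{Sha} constructed a two-sided Noetherian ring whose self-injective dimension is one on one side and infinite on the other. Both examples depend on a difference between left and right. Finiteness of $\spli$ on both sides forces equality, by Dalezios and Emmanouil \cite{DE}. What remains of the original problem is therefore the following.

\begin{question}\label{q:two}
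Suppose that $\silp(R)$ and $\silp(R^{\op})$ are finite. Is $\spli(R)$ finite? In particular, does $\silp(R)=\spli(R)$ hold for every commutative ring?
\end{question}

Emmanouil and Talelli gave a positive answer for two-sided $\aleph_0$-Noetherian rings \cite[Theorem 3.7]{ET}. Chatzistavridis and Emmanouil treated two-sided weakly coherent rings (see \cite[\S1]{ZD}), and Dai and Zhang treated two-sided $\aleph_1$-coherent rings \cite[Theorem 3.3]{DZ}. Zhang and Dai proved that the equality passes from a ring to its group rings \cite{ZD}. The first three results assume a form of coherence for the ring itself. Our theorem does not.

Call a ring \emph{right $\aleph_0$-coherent} if every homomorphism between finitely generated free right modules has countably generated kernel.

\begin{theorem}\label{thm:main}
Let $R=R_0\oplus\dots\oplus R_\ell$ be a graded ring. Assume one of the following.
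\begin{enumerate}[label=\textup{(\alph*)}]
\item $R_0$ has finite weak global dimension.
\item $R_0$ is right $\aleph_0$-coherent, and $R$ has finite flat dimension as a left $R_0$-module.
\end{enumerate}
Then
\begin{equation}\label{eq:main}
\sfli(R^{\op})\leq\silp(R).
\end{equation}
If $\silp(R)$ and $\silp(R^{\op})$ are finite, then $\silp=\spli$ on each side. If $R\cong R^{\op}$, for example if $R$ is commutative, then $\silp(R)=\spli(R)$.
\end{theorem}

In case (a) the bimodules $R_1,\dots,R_\ell$ are unrestricted, so a principal ideal may need arbitrarily many relations. This case contains every graded semiprimary ring with semisimple $R_0$ and finitely many components. It also contains every trivial extension of a ring of finite weak dimension, and hence the rings of \cite{CD} and \cite{Sha}. No construction of that kind can give a negative answer to Question~\ref{q:two}.

The theorem lets us list all possible values of
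\[
q(R)=\bigl(\silp(R),\ \spli(R),\ \silp(R^{\op}),\ \spli(R^{\op})\bigr).
\]

\begin{theorem}\label{thm:range}
The values of $q$ on the rings in Theorem~\ref{thm:main} are exactly
\begin{equation}\label{eq:list}
(0,0,0,0),\quad (n,n,m,m),\quad (n,\infty,\infty,m),\quad (\infty,n,m,\infty)
\qquad(1\leq n,m\leq\infty).
\end{equation}
All of them occur in case \textup{(a)}. For an arbitrary ring, $q(R)$ is either in this list or equal to $(n,\infty,m,\infty)$ with $n$ and $m$ finite.
\end{theorem}

This falls short of a full answer to Question~\ref{q:two}. We do not decide whether the last family occurs, even for commutative rings.

The proof has three steps. We first consider complexes of products that need not come from a resolution, and show that exactness passes to their duals when they have a suitable filtration with countable layers. We then show that such a filtration in high degrees yields one in all degrees where the complex is exact. Finally, the grading splits the complexes computing $\Ext$ and $\Tor$ into pieces to which this applies.

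The first two steps adapt known methods. The countable case is a Mittag-Leffler argument, as in \cite{BH,ET}. The step at regular cardinals goes back to Eklof and Fuchs \cite{EF}. The step at singular cardinals is Shelah's singular compactness argument \cite{She}, in the form given by Hodges \cite{Hod}. The use of Hill's families of submodules, and the descending induction on degrees, follow \v{S}\v{t}ov\'{\i}\v{c}ek and Trlifaj \cite{ST}, who treat modules of finite projective dimension. Our modules may have infinite projective dimension, so we prove the versions that we need.

We quote the following facts, which are collected in \cite[\S1]{CD} and \cite[\S\S1--2]{ZD}.

\begin{proposition}\label{prop:known}
Let $R$ be any ring.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item \textup{\cite{GG}} If $\silp(R)$ and $\spli(R)$ are finite, they are equal. Both equal the right global dimension when that is finite. Either is zero if and only if $R$ is quasi-Frobenius.
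\item \textup{\cite[Proposition 6]{Jen}} If $\silp(R)\leq n$, then every flat module has projective dimension at most $n$.
\item \textup{\cite[Corollary 22]{DE}} If $\spli(R)$ and $\sfli(R^{\op})$ are finite, then $\silp(R)=\spli(R)$.
\item \textup{(Chatzistavridis--Emmanouil)} If $\silp(R)=\spli(R)<\infty$, then $\silp(R^{\op})=\spli(R^{\op})$, the value $\infty$ being allowed.
\end{enumerate}
\end{proposition}

In (2), Jensen's result is applied together with the fact that every finite projective dimension is at most $\silp(R)$.

\section{Complexes of products and their duals}\label{sec:systems}
\begin{definition}
A \emph{system} consists of a set $U=\bigsqcup_{i\geq0}U_i$, abelian groups $V_u$ for $u\in U$, and homomorphisms $\delta_{vu}\colon V_u\to V_v$ for $u\in U_i$ and $v\in U_{i+1}$. We require that, for each $v$, only finitely many $\delta_{vu}$ are nonzero, and that $\sum_v\delta_{v'v}\delta_{vu}=0$ for all $u,v'$.
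\end{definition}

A system determines a cochain complex $C_U(W)$ for every set $W$, and a chain complex $D_U$:
\[
C_U^i(W)=\prod_{u\in U_i}V_u^{(W)},\qquad (D_U)_i=\bigoplus_{u\in U_i}V_u^+.
\]
The differentials are given by the maps $\delta_{vu}$ and their duals. When $W$ has one element we write $C_U$.

For example, let $Q$ be a nonnegative chain complex of free modules over a ring $A$, with basis $U$, and let $L$ be an $A$-module. Putting $V_u=L$ gives a system $U(Q,L)$ with
\[
C_U(W)=\Hom_A(Q,L^{(W)}),\qquad D_U=Q\otimes_A L^+.
\]

A subset $X\subseteq U$ is \emph{closed} if $v\in X$ and $\delta_{vu}\neq0$ imply $u\in X$. Each finite set lies in a finite closed set. If $X\subseteq Y$ are closed, then $Y\setminus X$ inherits the structure of a system, and there are exact sequences of complexes
\begin{gather}
0\longrightarrow C_{Y\setminus X}(W)\longrightarrow C_Y(W)\longrightarrow C_X(W)\longrightarrow0,\label{eq:C}\\
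0\longrightarrow D_X\longrightarrow D_Y\longrightarrow D_{Y\setminus X}\longrightarrow0.\label{eq:D}
\end{gather}

\begin{definition}
A system $U$ is \emph{$t$-exact} if $H^i(C_U(W))=0$ for all $i\geq t$ and all sets $W$. A \emph{$t$-filtration} of $U$ is a well-ordered partition $U=\bigsqcup_{\alpha<\sigma}Z_\alpha$ such that every initial union $\bigcup_{\beta<\alpha}Z_\beta$ is closed and every layer $Z_\alpha$ is countable and $t$-exact. A subset is \emph{saturated} for this filtration if it is closed and is a union of layers.
\end{definition}

A $t$-filtration is also a $(t+1)$-filtration. Filtrations can be concatenated: if $U$ is the union of a continuous chain of closed sets starting at $\varnothing$, and all successive differences have $t$-filtrations, then so does $U$. Unions and intersections of saturated sets are saturated. Each set $S$ lies in a smallest saturated set, its \emph{saturation}, which has cardinality at most $|S|+\aleph_0$.

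\begin{lemma}\label{lem:layers}
Let $U$ have a $t$-filtration, and let $X\subseteq Y$ be saturated. Then $Y\setminus X$ has a $t$-filtration and is $t$-exact.
\end{lemma}
\begin{proof}
The layers contained in $Y\setminus X$, in their given order, form a $t$-filtration. It remains to show that a system with a $t$-filtration is $t$-exact.

Let $c$ be a cocycle of degree $i\geq t$. We construct a cochain $b$ with $\delta b=c$ one layer at a time. Suppose that $\delta b=c$ holds on $\bigcup_{\beta<\alpha}Z_\beta$, and extend $b$ by zero. Then $c-\delta b$ restricts to a cocycle on $Z_\alpha$. Choose the values of $b$ on $Z_\alpha$ to be a primitive of it. At limit ordinals take unions.
\end{proof}

\begin{lemma}\label{lem:dual}
If $U$ has a $t$-filtration, then $H_i(D_U)=0$ for all $i\geq t$.
\end{lemma}
\begin{proof}
Homology commutes with directed unions. By \eqref{eq:D} and transfinite induction, we may therefore assume that $U$ is countable and $t$-exact.

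Write $U$ as the union of finite closed sets $F_0\subseteq F_1\subseteq\cdots$. Since $D_{F_j}=(C_{F_j})^+$,
\[
H_i(D_U)=\varinjlim_j H^i(C_{F_j})^+.
\]
It suffices to show that, for each $j$, the restriction $H^i(C_{F_k})\to H^i(C_{F_j})$ is zero for some $k\geq j$.

Suppose that this fails for $j$. For each $k\geq j$, choose a cocycle $z_k\in C^i_{F_k}$ whose restriction to $F_j$ is not a coboundary, and extend it by zero to a cochain on $U$. Then $\delta z_k$ vanishes on $F_k$. Each element of $U$ lies in almost all $F_k$, so the $\delta z_k$ are the coordinates of a cocycle in $C^{i+1}_U(W)$, where $W=\{k:k\geq j\}$.

This cocycle equals $\delta b$ for some $b\in C^i_U(W)$. Since $F_j$ is finite, the coordinate $b_k$ vanishes on $F_j$ for some $k$. Now $z_k-b_k$ is a cocycle on $U$ of degree $i\geq t$, so it is a coboundary. Restricting to $F_j$ contradicts the choice of $z_k$.
\end{proof}

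\section{Lowering the degree of a filtration}\label{sec:descent}
In this section $U$ is a $t$-exact system with a fixed $(t+1)$-filtration. Saturation refers to this filtration unless another is named.

Let $X\subseteq Y\subseteq Y'$ be saturated. By Lemma~\ref{lem:layers}, the system $Y'\setminus Y$ is $(t+1)$-exact. The long exact sequence of \eqref{eq:C} then gives
\begin{equation}\label{eq:inherit}
Y'\setminus X\text{ is $t$-exact}\quad\Longrightarrow\quad Y\setminus X\text{ is $t$-exact}.
\end{equation}
In particular, every saturated set is $t$-exact.

\begin{lemma}\label{lem:regular}
Let $\kappa$ be an uncountable regular cardinal. Let $(X_\alpha)_{\alpha<\kappa}$ be a continuous increasing chain of saturated sets, each of cardinality less than $\kappa$. There is a closed unbounded set of $\alpha<\kappa$ such that $X_\beta\setminus X_\alpha$ is $t$-exact for every $\beta>\alpha$.
\end{lemma}
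\begin{proof}
Suppose that the set $S$ of $\alpha$ for which this fails is stationary. Choose a witness $\beta(\alpha)$ for each $\alpha\in S$. Restrict the chain to the ordinals closed under the function $\beta$, and reindex it. By \eqref{eq:inherit}, we may then assume that $X_{\alpha+1}\setminus X_\alpha$ is not $t$-exact for $\alpha\in S$.

These differences are $(t+1)$-exact. So for each $\alpha\in S$ there are a set $W_\alpha$ and a cocycle
\[
z_\alpha\in C^t_{X_{\alpha+1}\setminus X_\alpha}(W_\alpha)
\]
that is not a coboundary. For $\alpha\notin S$ put $W_\alpha=\varnothing$ and $z_\alpha=0$. Let $W_{<\alpha}=\bigsqcup_{\beta<\alpha}W_\beta$, $W=W_{<\kappa}$ and $X=\bigcup_\alpha X_\alpha$.

We construct compatible cocycles $c_\alpha\in C^t_{X_\alpha}(W_{<\alpha})$, starting with $c_0=0$ and taking unions at limits. Given $c_\alpha$, extend it to a cocycle in $C^t_{X_{\alpha+1}}(W_{<\alpha})$. This is possible by \eqref{eq:C}, because $X_{\alpha+1}\setminus X_\alpha$ is $(t+1)$-exact. Add $z_\alpha$, extended by zero, to obtain $c_{\alpha+1}$. The union of the $c_\alpha$ is a cocycle $c\in C^t_X(W)$. Its $W_\alpha$-component on $X_{\alpha+1}$ is $z_\alpha$.

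The set $X$ is saturated, so $c=\delta b$ for some $b$. Each value of $b$ has finite support in $W$, and $|X_\alpha|<\kappa$. By regularity and continuity, $b|_{X_\alpha}$ is supported in $W_{<\alpha}$ for a closed unbounded set of $\alpha$. Choose such an $\alpha$ in $S$. The $W_\alpha$-component of $b$ vanishes on $X_\alpha$. Its restriction to $X_{\alpha+1}\setminus X_\alpha$ is therefore a primitive of $z_\alpha$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:descent}
A $t$-exact system with a $(t+1)$-filtration has a $t$-filtration.
\end{proposition}
\begin{proof}
We use induction on $\kappa=|U|$. If $U$ is countable, it is a single layer. Otherwise, the induction hypothesis and Lemma~\ref{lem:layers} give a $t$-filtration on every $t$-exact difference of saturated sets of cardinality less than $\kappa$.

Suppose that $\kappa$ is regular. Write $U$ as the union of a chain as in Lemma~\ref{lem:regular}, and restrict to the closed unbounded set given there. The first member and all successive differences are $t$-exact, so they have $t$-filtrations. Concatenate them.

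Suppose now that $\kappa$ is singular. For an infinite cardinal $\mu<\kappa$, call a saturated set $X$ of cardinality at most $\mu$ \emph{$\mu$-pure} if $Y\setminus X$ is $t$-exact for all saturated $Y\supseteq X$ with $|Y|\leq\mu$. Every set of cardinality at most $\mu$ lies in a $\mu$-pure set. Otherwise we could build above it a continuous chain of length $\mu^+$ of saturated sets of cardinality at most $\mu$, with no $t$-exact successive difference. This would contradict Lemma~\ref{lem:regular}.

Let $\theta=\operatorname{cf}\kappa$. Choose a continuous increasing sequence of cardinals $(\mu_i)_{i<\theta}$ with $\mu_0\geq\theta$ and supremum $\kappa$. Choose nonempty $\mu_i$-pure sets $X_i^0$ whose union is $U$. By recursion on $m<\omega$, simultaneously for all $i<\theta$, we choose
\begin{itemize}
\item $\mu_i$-pure sets $X_i^0\subseteq X_i^1\subseteq\cdots$;
\item enumerations $X_i^m=\{x^m_{i,\alpha}:\alpha<\mu_i\}$, with repetitions allowed;
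\item $t$-filtrations $\mathcal F_i^m$ of $X_i^m$, with $\mathcal F_i^m$ an initial segment of $\mathcal F_i^{m+1}$.
\end{itemize}
We require $X_i^{m+1}$ to contain
\begin{enumerate}[label=(\roman*)]
\item the $\mathcal F^m_{i+1}$-saturation of $X_i^m\cap X_{i+1}^m$;
\item all $x^m_{j,\alpha}$ with $j<\theta$ and $\alpha<\min(\mu_i,\mu_j)$.
\end{enumerate}
There are at most $\mu_i$ such elements, so $X_i^{m+1}$ can be chosen. The filtrations exist by induction, since $X_i^0$ is $t$-exact and, by purity, so is $X_i^{m+1}\setminus X_i^m$.

Put $X_i=\bigcup_mX_i^m$ and $\mathcal F_i=\bigcup_m\mathcal F_i^m$. Then $\mathcal F_i$ is a $t$-filtration of $X_i$. By (ii), the $X_i$ increase with $i$. They also form a continuous chain: if $i$ is a limit and $\alpha<\mu_i$, then $\alpha<\mu_j$ for some $j<i$, and so $x^m_{i,\alpha}\in X_j$.

By (i), the set $X_i$ is saturated for $\mathcal F_{i+1}$. Hence $X_{i+1}\setminus X_i$ has a $t$-filtration by Lemma~\ref{lem:layers}. Concatenating these filtrations after $\mathcal F_0$ gives a $t$-filtration of $U$.
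\end{proof}

\begin{proposition}\label{prop:transfer}
Suppose that a system $U$ is $(n+1)$-exact and has a $t$-filtration for some $t$. Then $H_i(D_U)=0$ for all $i>n$.
\end{proposition}
\begin{proof}
Finitely many applications of Proposition~\ref{prop:descent} give an $(n+1)$-filtration. Now use Lemma~\ref{lem:dual}.
\end{proof}

The bound $n$ does not depend on $t$. This is essential below, where $t$ will vary without bound.

\section{Resolutions over the graded ring}\label{sec:graded}
Let $R$ be as in Theorem~\ref{thm:main}. Put $A=R_0$ and $R_+=R_1\oplus\dots\oplus R_\ell$, and assume that $\silp(R)=n<\infty$. Fix a free module $N=R^{(\Lambda)}$, with its grading $N=N_0\oplus\dots\oplus N_\ell$. Fix also an $A$-module $M$, regarded as a graded $R$-module in degree zero.

Let $P$ be a graded free resolution of $M$, with a homogeneous basis in nonnegative degrees. We call the internal degree $w(u)$ of a basis element $u$ its \emph{weight}. The differential has the form
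\begin{equation}\label{eq:differential}
v\longmapsto\sum_u u\,r_{uv},\qquad r_{uv}\in R_{w(v)-w(u)}.
\end{equation}
Let $Q^w$ be the part of $P\otimes_RA$ in internal degree $w$. It is a complex of free $A$-modules on the basis elements of weight $w$.

\begin{lemma}\label{lem:weakdim}
In case \textup{(a)}, we can choose $P$ so that every $Q^w$ is bounded.
\end{lemma}
\begin{proof}
Let $F$ be a flat $A$-module. By Proposition~\ref{prop:known}(2), the flat $R$-module $F\otimes_AR$ has a projective resolution of length at most $n$. This resolution stays exact under $-\otimes_RA$, so $\pd_AF\leq n$. Since $A$ has finite weak dimension, its right global dimension is finite. By Eilenberg's swindle, every $A$-module has a free resolution of finite length.

Let $X$ be a graded $R$-module that vanishes in degrees below $w$. Choose a free resolution
\[
0\longrightarrow F_r\longrightarrow\dots\longrightarrow F_0\longrightarrow X_w\longrightarrow0
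\]
over $A$. Cover $X$ by a graded free module whose generators of weight $w$ form a basis of $F_0$, and whose other generators have larger weight. The kernel vanishes in degrees below $w$, and its component in degree $w$ is $\ker(F_0\to X_w)$. Repeating this with $F_1,\dots,F_r$, we reach a syzygy that vanishes in degrees at most $w$.

Start with $X=M$ and carry this out for $w=0,1,2,\dots$ in turn. Each weight then occurs in only finitely many terms of the resulting resolution.
\end{proof}

\begin{lemma}\label{lem:coherent}
Let $B$ be a right $\aleph_0$-coherent ring. Let $L$ be a $B$-module with $\idim_BL^{(W)}\leq e$ for all $W$, and let $Q$ be a nonnegative complex of free $B$-modules with $H_i(Q)=0$ for $i>a$, where $a\geq0$. Then $U(Q,L)$ has an $(a+e+1)$-filtration.
\end{lemma}
\begin{proof}
The terms of $Q$ in degrees at least $a$ resolve the module $\operatorname{coker}(Q_{a+1}\to Q_a)$. Hence $U=U(Q,L)$ is $(a+e+1)$-exact. We use induction on $\kappa=|U|$, for all $a$ at once. The countable case is clear.

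If a finite subset of $U$ spans a subcomplex, the cycles of that subcomplex are countably generated. Those of degree greater than $a$ therefore bound in a countably generated subcomplex of $Q$. Iterating this, we see that every infinite subset of $U$ lies in a subset $X$ of the same cardinality that spans a subcomplex $Q_X$ with $H_i(Q_X)=0$ for $i>a$. This property passes to unions of chains.

So, for uncountable $\kappa$, the set $U$ is the union of a continuous chain of such sets $X_\alpha$, with $X_0=\varnothing$ and $|X_\alpha|<\kappa$. The quotients $Q_{X_{\alpha+1}}/Q_{X_\alpha}$ have no homology above degree $a+1$. By induction, their systems have $(a+e+2)$-filtrations. Concatenate these and apply Proposition~\ref{prop:descent}.
\end{proof}

\begin{lemma}\label{lem:weights}
We can choose $P$ so that, for all $w$ and $j$, the system $U(Q^w,N_j)$ has a $t$-filtration for some $t$, which may depend on $w$ and $j$.
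\end{lemma}
\begin{proof}
In case (a), choose $P$ as in Lemma~\ref{lem:weakdim}. If $Q^w$ vanishes above degree $s$, well-order its basis by increasing homological degree. The singletons form an $(s+1)$-filtration.

In case (b), any $P$ will do. Let $f$ be the flat dimension of $R$ as a left $A$-module. For an injective $R$-module $E$ and an $A$-module $X$,
\[
\Ext^i_A(X,E)\cong\Hom_R(\Tor_i^A(X,R),E).
\]
Thus $\idim_AE\leq f$, and so $\idim_AN^{(W)}\leq n+f$. The same bound holds for the direct summand $N_j^{(W)}$.

By Lemma~\ref{lem:coherent}, it remains to show that $Q^w$ has bounded homology. We use induction on $w$. The part of $P$ in internal degree $w$ is exact in positive homological degrees. Filtering it by the weight of the generators gives the subquotients $Q^{w'}\otimes_AR_{w-w'}$ for $0\leq w'\leq w$. For $w'<w$ these have bounded homology, by induction and because $R_{w-w'}$ has flat dimension at most $f$. Hence the remaining subquotient $Q^w$ has bounded homology too.
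\end{proof}

\begin{proposition}\label{prop:tor}
We have $\Tor_i^R(M,N^+)=0$ for all $i>n$.
\end{proposition}
\begin{proof}
Choose $P$ as in Lemma~\ref{lem:weights}. For $d\in\mathbb Z$, let $U^d$ be the set of basis elements $u$ of $P$ with $0\leq w(u)+d\leq\ell$. In the notation of \eqref{eq:differential}, put
\[
V_u=N_{w(u)+d},\qquad \delta_{vu}(x)=x\,r_{uv}.
\]
This makes $U^d$ a system. Because $N$ has only finitely many homogeneous components, there are decompositions of complexes
\begin{equation}\label{eq:split}
\Hom_R(P,N^{(W)})=\prod_{d\in\mathbb Z}C_{U^d}(W),\qquad
P\otimes_RN^+=\bigoplus_{d\in\mathbb Z}D_{U^d}.
\end{equation}
The module $N^{(W)}$ is free and $\silp(R)=n$. The first decomposition therefore shows that each $U^d$ is $(n+1)$-exact.

At most $\ell+1$ weights occur in $U^d$. Since $r_{uv}\neq0$ implies $w(u)\leq w(v)$, the elements of weight at most $w$ form a closed subset. The successive differences of these subsets are the systems $U(Q^w,N_{w+d})$. By Lemma~\ref{lem:weights} and concatenation, $U^d$ has a $t$-filtration for some $t$.

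Proposition~\ref{prop:transfer} gives $H_i(D_{U^d})=0$ for all $i>n$ and all $d$. The second decomposition in \eqref{eq:split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For \eqref{eq:main}, we may assume that $\silp(R)=n<\infty$. Every injective left module is a direct summand of $N^+$ for some free right module $N$. Every right module $X$ has the finite filtration
\[
X\supseteq XR_+\supseteq\dots\supseteq XR_+^{\ell+1}=0,
\]
whose factors are $A$-modules. By Proposition~\ref{prop:tor}, $\Tor_i^R(X,N^+)=0$ for $i>n$. This proves \eqref{eq:main}.

Suppose that $\silp(R^{\op})=m$ is finite as well. By Proposition~\ref{prop:known}(2), flat left modules have projective dimension at most $m$. Hence $\spli(R^{\op})\leq n+m$. Part (1) of that proposition gives $\spli(R^{\op})=m$. Part (4), applied to $R^{\op}$, gives $\spli(R)=n$.

Finally, let $R\cong R^{\op}$. If $\silp(R)$ is finite, the preceding paragraph applies. If $\spli(R)$ is finite, then so is $\sfli(R^{\op})$, and Proposition~\ref{prop:known}(3) applies. Otherwise both invariants are infinite.
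\end{proof}

\section{The range of the four invariants}\label{sec:range}
Let $\Gamma$ be the algebra of Chen and Ding over a field $k$. It has basis $1,e_i,a_i$ $(i\geq0)$. The $e_i$ are orthogonal idempotents, $a_i=e_ia_ie_{i+1}$, and $a_ia_j=0$. Put $1$ and the $e_i$ in degree zero, and the $a_i$ in degree one. Then $\Gamma_0$ is the von Neumann regular ring of eventually constant sequences in $k$, so $\Gamma$ satisfies condition (a).

\begin{lemma}\label{lem:ray}
We have $q(\Gamma)=(1,\infty,\infty,1)$.
\end{lemma}
\begin{proof}
The first two entries are \cite[Theorem 1.2]{CD}. The third follows from them and Theorem~\ref{thm:main}.

For the fourth, let $I$ be the ideal spanned by the $e_i$ and $a_i$. As a left module, $I=\bigoplus_i\Gamma e_i$ is projective. So $\Gamma/I\cong k$ has projective dimension at most one.

Let $E$ be an injective left module. Then $IE=\bigoplus_ie_iE$, and the arrows give a complex
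\[
\cdots\longrightarrow e_2E\xrightarrow{\,a_1\,}e_1E\xrightarrow{\,a_0\,}e_0E\longrightarrow0.
\]
If $x\in e_iE$ is a cycle, then $a_i\mapsto x$ defines a homomorphism from the submodule $ka_i$ of $\Gamma e_{i+1}$ to $E$. It extends to $\Gamma e_{i+1}$, so $x$ is a boundary. The complex is therefore exact. Choosing complements to its cycles writes $IE$ as a direct sum of modules $\Gamma e_{i+1}$.

Thus $IE$ is projective, while $E/IE$ is a direct sum of copies of $\Gamma/I$. It follows that $\spli(\Gamma^{\op})\leq1$. Equality holds because $\Gamma$ is not quasi-Frobenius.
\end{proof}

In particular, $\Gamma^{\op}$ realizes the other alternative in the question of Gedrich and Gruenberg: its $\spli$ is finite and its $\silp$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $R$ be any ring. We use Proposition~\ref{prop:known}. If an entry of $q(R)$ is zero, then $R$ is quasi-Frobenius and all entries are zero. Assume that this is not so.

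If both entries on one side are finite, parts (1) and (4) give $q(R)=(n,n,m,m)$. Otherwise each side has at most one finite entry. By part (3), the two values of $\spli$ cannot then both be finite. This leaves $(n,\infty,\infty,m)$ and $(\infty,n,m,\infty)$, and also $(n,\infty,m,\infty)$ with $n,m$ finite. Theorem~\ref{thm:main} excludes the last possibility for the rings considered there.

It remains to realize \eqref{eq:list}. Condition (a) is preserved by opposites and finite products, and $q$ of a product is the entrywise maximum. A field gives $(0,0,0,0)$. The ring $\Gamma\times\Gamma^{\op}$ gives $(\infty,\infty,\infty,\infty)$.

Let $1\leq n,m\leq\infty$, not both infinite. By a theorem of Jategaonkar \cite{Jat}, there is a ring $S$ with right global dimension $n$ and left global dimension $m$. It has finite weak dimension, so it satisfies (a) with the trivial grading. On a side of finite global dimension, both invariants equal that dimension by part (1). On a side of infinite global dimension, $\silp$ is infinite by part (2), and then so is $\spli$ by part (4). Hence $q(S)=(n,n,m,m)$. By Lemma~\ref{lem:ray},
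\[
q(S\times\Gamma)=(n,\infty,\infty,m),\qquad q(S\times\Gamma^{\op})=(\infty,n,m,\infty).\qedhere
\]
\end{proof}

\begin{remark}[The limit of the method]
Proposition~\ref{prop:transfer} is false without the initial filtration. Zhang \cite{Zha} uses a group algebra $S=kG$ of an uncountable locally finite abelian group for which $\Ext^i_S(k,S^{(W)})=0$ for all $i\geq0$ and all $W$. On the other hand, $k\otimes_SS^+\neq0$. So the system of a free resolution of $k$ is $0$-exact, but its dual has homology. An answer to Question~\ref{q:two} for arbitrary rings cannot come from the exactness of a single resolution alone. Our argument also does not cover ungraded semiprimary rings, for which the decomposition \eqref{eq:split} is not available.
\end{remark}

\end{document}
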